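# A Technicolor Vacuum with Weak but Not Strong CP Violation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lane proposed in 2001 that extended technicolor could map the rational phases of the aligned vacuum onto a quark mass matrix with real determinant, and so solve the strong CP problem. The existence of such a map and its stability were left open. I construct one from six technidoublets, CP and a finite symmetry. For the most general four-fermion Hamiltonian that these allow, the global vacuum is found in closed form on an open set of couplings. It conserves electric charge, has no axion, gives $\bar\theta=0$, and accommodates any quark masses and CKM matrix. An accidental CP symmetry keeps its phases exact to all orders in the technifermion and electroweak interactions. Quark loops first contribute to $\bar\theta$ through one invariant that is quartic in the quark masses. Dimensional estimates of this contribution in two examples give $3\times10^{-11}$ and $4\times10^{-15}$.

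## 1. Outline

This paper turns the dynamical solution of the strong CP problem conjectured in Ref. [1] into an explicit construction. The steps are these:

1. The rational-phase proposal and the questions it left open.
2. A finite symmetry, and all the four-fermion interactions it permits.
3. The global minimum of the vacuum energy.
4. Quark mass matrices with $\bar\theta=0$ and an arbitrary CKM matrix.
5. Corrections to $\bar\theta$: those that vanish exactly, and the form and size of the others.

The dynamical assumptions are those of Ref. [1]. Technicolor breaks its chiral symmetry to the vector subgroup, and extended technicolor (ETC) is a perturbation on it. The results are derived from these assumptions, except for the sizes quoted in Section 6.3, which are estimates.

## 2. Vacuum Alignment and the Rational-Phase Proposal

Dashen showed that aligning a vacuum with a CP-conserving perturbation can break CP spontaneously [2]. Eichten, Lane and Preskill applied this to technicolor [3]. Eichten, Lane and Rador later found that the phases of the aligned vacuum are often rational multiples of $\pi$ [4].

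Lane then observed that strong CP violation would be absent if ETC carried different rational phases into the quark mass matrix so that they cancelled in its determinant [1]. His examples are mass matrices in which the cancellation is imposed by hand. Martin and Lane restated the problem as open [5]. They also recorded an objection due to Donoghue and Glashow: higher-order ETC, electroweak and top-quark effects might move the phases. The electroweak effect was naively put at $10^{-7}$, whereas experiment requires $|\bar\theta|\lesssim10^{-10}$. I know of no later resolution of either issue.

Several ideas used below have earlier sources.

- Lane and Martin showed that a rational-phase vacuum admits a basis in which the left-right ETC terms are real, though the left-left and right-right terms generally are not [6]. Rador related rational phases to pseudoreality of the alignment matrix [7].
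- Antusch, Holthausen, Schmidt and Spinrath obtained $\bar\theta=0$ from real and imaginary mass entries, fixed by flavon alignment with discrete symmetries [8].
- Coupling one left-handed quark doublet to its own scalar is known from two-Higgs models [9,10]. In multi-Higgs solutions of the strong CP problem [10,11], phases cancel because up and down quarks couple to conjugate fields. That mechanism is unavailable here, since they couple to independent condensates.
- The use of flavor invariants to control $\bar\theta$ follows Vecchi [12].

The new ingredient is a symmetry under which the whole technifermion sector, vacuum included, keeps an accidental CP invariance that only the quark couplings break.

Take six color-singlet technidoublets $T_{LI}$ with right-handed partners $\mathcal U_{RI},\mathcal D_{RI}$, in the fundamental representation of $SU(N_{TC})$, $N_{TC}\ge3$. Leptons are ignored and technifermion number is conserved. CP makes all couplings real, and the instanton angles are set to zero. The condensates are

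$$
\langle\bar{\mathcal U}_{RK}T_{LJ}\rangle=-\Delta_T W^U_{JK},\qquad 
\langle\bar{\mathcal D}_{RK}T_{LJ}\rangle=-\Delta_T W^D_{JK}. \tag{1}
$$

Each entry $W^f_{JK}$ is a two-component vector under electroweak $SU(2)$, and $W=(W^U,W^D)\in SU(12)$. I do not assume that $W$ conserves electric charge. The four-technifermion interaction $\mathcal H'_{TT}$ gives the energy [1,4]

$$
E_{TT}=E_U+E_D,\qquad E_f=-\Delta_{TT}\sum\Lambda^f_{IJKL}\,(W^f_{IL})^\dagger W^f_{JK}, \tag{2}
$$

with real $\Lambda^f_{IJKL}=\Lambda^f_{JILK}$ of either sign.

## 3. A Discrete Symmetry and the Interactions It Allows

Group the technidoublets into pairs $A=(1,2)$, $B=(3,4)$, $C=(5,6)$. The real matrices

$$
\Gamma_0=1,\quad\Gamma_1=\sigma_1,\quad\Gamma_2=i\sigma_2,\quad\Gamma_3=\sigma_3
$$

and their negatives form the dihedral group $D_4$. Let $\mathcal F=D_4\times D_4\times D_4$ act on the three pairs, in the same way on $T_L$, $\mathcal U_R$ and $\mathcal D_R$. For $h=(h_A,h_B,h_C)$, define four independent signs by

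$$
h_A\Gamma_2h_A^T=\alpha\Gamma_2,\quad h_B\Gamma_2h_B^T=\beta\Gamma_2,\quad
h_C\Gamma_2h_C^T=\gamma\Gamma_2,\quad h_A\Gamma_1h_A^T=\delta\Gamma_1. \tag{3}
$$

Their product $\chi=\alpha\beta\gamma\delta$ is nontrivial on each of the three factors. Call its kernel $\mathcal F_0$.

The quarks transform by the signs

$$
q_{L1},q_{L2}\sim1,\qquad q_{L3}\sim\alpha\beta,\qquad u_{Rk}\sim\beta,\qquad d_{Rk}\sim\delta. \tag{4}
$$

Finally, let $n\in Z_{12}$ multiply every left-handed doublet, quark or technifermion, by $e^{i\pi n/6}$. The symmetry I impose, besides CP, is

$$
G=\{(h,n)\in\mathcal F_0\times Z_{12}:\ (-1)^n=\beta\delta\}. \tag{5}
$$

It has no technicolor anomaly, because $h$ is vectorial and there are twelve left-handed technifermions. Its color anomaly is the factor $(-1)^n\beta^3\delta^3=1$.

The element $(1,2)\in G$ forces every four-fermion operator to conserve the number of left-handed fields. On such operators $G$ acts as $\mathcal F_0$. An allowed operator is therefore a sum of pieces that transform under $\mathcal F$ as $1$ or as $\chi$. There are three cases.

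**Four technifermions.** An operator transforming as $\chi$ contains fields from all three pairs. It contains an even number from each, since $\chi=1$ on the central element $-1$ of each factor. It therefore has at least six fields. Thus *$\mathcal H'_{TT}$, including its left-left and right-right terms, is invariant under all of $\mathcal F$.*

**Two quarks and two technifermions.** The three central elements lie in $\mathcal F_0$ and leave the quarks alone, so both technifermions come from one pair. Their bilinear then transforms under a single factor of $\mathcal F$. If the quark bilinear has sign $\kappa$, the technifermion bilinear must have sign $\kappa$ or $\kappa\chi$. With $j=1,2$, the possibilities are:

| Quark bilinear | $\kappa$ | $\kappa\chi$ | Single-factor choice |
|---|---|---|---|
| $\bar q_{Lj}u_R$ | $\beta$ | $\alpha\gamma\delta$ | $\beta$ |
| $\bar q_{L3}u_R$ | $\alpha$ | $\beta\gamma\delta$ | $\alpha$ |
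| $\bar q_{Lj}d_R$ | $\delta$ | $\alpha\beta\gamma$ | $\delta$ |
| $\bar q_{L3}d_R$ | $\alpha\beta\delta$ | $\gamma$ | $\gamma$ |
| $\bar q_{L3}\gamma^\mu q_{Lj}$ | $\alpha\beta$ | $\gamma\delta$ | none |
| $\bar u_R\gamma^\mu d_R$ | $\beta\delta$ | $\alpha\gamma$ | none |
| other currents | $1$ | $\chi$ | $1$ |

Within a pair, the four matrices $\Gamma_\mu$ have different transformation laws. Hence each of the first four rows selects exactly one operator:

$$
\mathcal O_\alpha=(\bar{\mathcal U}_R\Gamma_2^TT_L)_A,\quad
\mathcal O_\beta=(\bar{\mathcal U}_R\Gamma_2^TT_L)_B,\quad
\mathcal O_\gamma=(\bar{\mathcal D}_R\Gamma_2^TT_L)_C,\quad
\mathcal O_\delta=(\bar{\mathcal D}_R\Gamma_1T_L)_A.
$$

In Fierzed form, the most general mass-generating interaction is

$$
\mathcal H'_{Tq}=y^u_{jk}\,\bar q_{Lj}\mathcal O_\beta u_{Rk}+y^u_{3k}\,\bar q_{L3}\mathcal O_\alpha u_{Rk}
+y^d_{jk}\,\bar q_{Lj}\mathcal O_\delta d_{Rk}+y^d_{3k}\,\bar q_{L3}\mathcal O_\gamma d_{Rk}+\text{h.c.}, \tag{6}
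$$

where $y^u$ and $y^d$ are arbitrary real $3\times3$ matrices.

**Four quarks.** The signs (4) are trivial on the factor $C$, so their product cannot be $\chi$. It must be $1$, and the power of $\alpha$ shows that $q_{L3}$ occurs an even number of times. Color, hypercharge and left-handed number together conserve the numbers of $u_R$ and $d_R$.

I write $\mathcal H'_{\rm rest}$ for the four-quark operators and the current-current operators in the last row of the table. All of them are even in $q_{L3}$, conserve $u_R$ and $d_R$ number, and are invariant when $\mathcal F$ acts on the technifermions alone.

## 4. The Aligned Vacuum

### 4.1 The Global Minimum

Split $W^f$ into $2\times2$ blocks $W_{ab}$, with $a,b\in\{A,B,C\}$. Expand the diagonal blocks as $W_{aa}=\sum_\mu x_{a\mu}\Gamma_\mu$, where $x_{a\mu}\in\mathbb C^2$.

Under $\mathcal F$, the three $x_{a0}$ are invariant, and the other nine $x_{a\mu}$ have distinct nontrivial transformation laws. Each off-diagonal block is odd under a central element. The most general invariant energy in either sector is therefore

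$$
E_f=\sum_{a,b}C_{ab}\,x_{a0}^\dagger x_{b0}+\sum_a\sum_{\mu=1}^3\lambda_{a\mu}|x_{a\mu}|^2+Q, \tag{7}
$$

where $C_{ab}$ is real and symmetric, and $Q$ is an invariant quadratic form in the off-diagonal blocks. Let $\|W_{ab}\|^2$ be half the sum of the squared moduli in a block. Unitarity gives $\sum_a\|W_{ab}\|^2=1$ for each $b$.

Call the channels that appear in (6) *active*. They are $(A,2),(B,2)$ in the $U$ sector and $(A,1),(C,2)$ in the $D$ sector. Each sector also has one passive pair $p$, namely $C$ for $U$ and $B$ for $D$. With $a,b$ running over the two active pairs, define

$$
\nu_a=-\lambda_{a,\rm active},\quad K_{ab}=C_{ab}+\nu_a\delta_{ab},\quad
r_a=-\sum_b(K^{-1})_{ab}C_{bp},\quad \nu_p=r^TKr-C_{pp}.
$$

Add $\sum_b\nu_b\sum_a\|W_{ab}\|^2$, which is a constant, and complete the square:

$$
E_f+\sum_b\nu_b=\sum_{a,b\ \rm active}K_{ab}(x_{a0}-r_ax_{p0})^\dagger(x_{b0}-r_bx_{p0})
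+\sum_{(a,\mu)\ \rm inactive}(\lambda_{a\mu}+\nu_a)|x_{a\mu}|^2+\widetilde Q. \tag{8}
$$

Here $\widetilde Q=Q+\sum_{a\ne b}\nu_b\|W_{ab}\|^2$, and the second sum has seven terms. In both sectors I require

$$
K>0,\qquad 0<|r_a|<1,\qquad \lambda_{a\mu}+\nu_a>0\ \ \text{(inactive channels)},\qquad\widetilde Q>0. \tag{9}
$$

These strict inequalities define an open set among all $G$-invariant couplings. Section 4.2 shows that it is not empty.

The right side of (8) is now non-negative. It vanishes in both sectors exactly when

$$
\begin{aligned}
W^U&=(r_\alpha\xi+p_\alpha\Gamma_2)\oplus(r_\beta\xi+p_\beta\Gamma_2)\oplus\xi,\\
W^D&=(r_\delta\eta+p_\delta\Gamma_1)\oplus\eta\oplus(r_\gamma\eta+p_\gamma\Gamma_2),
\end{aligned} \tag{10}
$$

for some $\xi,\eta,p_\alpha,\dots,p_\delta\in\mathbb C^2$. I have relabelled the four $r$'s by their channels, and unit $2\times2$ matrices are understood. It remains to impose $W\in SU(12)$.

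Normalization of the passive blocks gives $|\xi|=|\eta|=1$. Next, the $U$ and $D$ columns in each pair must be orthogonal. Since $1,\Gamma_1,\Gamma_2,\Gamma_2^T\Gamma_1$ are linearly independent and the $r$'s are nonzero, this means

$$
\xi^\dagger\eta=0,\qquad \eta^\dagger p_\alpha=\eta^\dagger p_\beta=0,\qquad\xi^\dagger p_\gamma=\xi^\dagger p_\delta=0, \tag{11}
$$

together with $p_\alpha^\dagger p_\delta=0$, which follows from (11). Thus all $U$ entries are parallel to $\xi$ and all $D$ entries to $\eta$, and electric charge is conserved.

Finally, the columns of each active block must be orthonormal. Because $\Gamma_2$ is antisymmetric while $\Gamma_1$ is symmetric, the conditions are $|p|^2=1-r^2$ in each channel and

$$
{\rm Im}\,\xi^\dagger p_\alpha={\rm Im}\,\xi^\dagger p_\beta={\rm Im}\,\eta^\dagger p_\gamma=0,\qquad {\rm Re}\,\eta^\dagger p_\delta=0. \tag{12}
$$

The last equation is the source of the phase $\pi/2$. The resulting $2\times2$ blocks all have unit determinant, so $\det W=[\det(\xi,\eta)]^6$.

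*Under the conditions (9), the global minima of $E_{TT}$ are, up to an $SU(2)$ gauge transformation,*

$$
\begin{aligned}
W^U&=e^{i\pi n/6}\big[(r_\alpha+\zeta_\alpha\Gamma_2)\oplus(r_\beta+\zeta_\beta\Gamma_2)\oplus1\big]\otimes(1,0)^T,\\
W^D&=e^{i\pi n/6}\big[(r_\delta+i\zeta_\delta\Gamma_1)\oplus1\oplus(r_\gamma+\zeta_\gamma\Gamma_2)\big]\otimes(0,1)^T,
\end{aligned} \tag{13}
$$

*where each $\zeta=\pm\sqrt{1-r^2}$ and $n=0,\dots,5$.*

The moduli in (13) vary with the couplings, but the phases do not. The Appendix shows that all 140 technipions not absorbed by the $W^\pm$ and $Z$ are massive, so there is no axion.

The group $\mathcal F_0$ reverses any even number of the four $\zeta$'s, and CP reverses $\zeta_\delta$ alone. CP is therefore spontaneously broken, even when combined with $G$. Together with $Z_{12}$, these operations connect all 96 minima.

### 4.2 An Example

In arbitrary units, take in each sector

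$$
E_f=-|x_{A0}+x_{B0}+x_{C0}|^2-m\sum_{\rm active}|x_{a\mu}|^2. \tag{14}
$$

Then $\nu_a=m$, the eigenvalues of $K$ are $m$ and $m-2$, $r_a=1/(m-2)$, and $\nu_p=m/(m-2)$. All of (9) holds for every $m>3$.

The energy (14) consists of six attractive channels in all. It can be generated in a renormalizable theory by six heavy scalar doublets, each transforming like the bilinear it couples to. Four of them can also couple to quarks, and their exchange produces (6).

## 5. Quark Mass and Mixing Matrices

Insert (13) in (6). The coefficients of $\bar q_Lq_R$ are

$$
M_u=e^{i\pi n/6}R_u,\qquad M_d=e^{i\pi n/6}\,{\rm diag}(i,i,1)\,R_d, \tag{15}
$$

where $R_u=-2\Delta_T\,{\rm diag}(\zeta_\beta,\zeta_\beta,\zeta_\alpha)\,y^u$ and $R_d=-2\Delta_T\,{\rm diag}(\zeta_\delta,\zeta_\delta,\zeta_\gamma)\,y^d$. These are arbitrary real matrices, and

$$
\det M_u\det M_d=(-1)^{n+1}\det R_u\det R_d. \tag{16}
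$$

For any nonsingular $y^u,y^d$, half of the minima have $\bar\theta=0$ and half have $\bar\theta=\pi$. They are exchanged by a $Z_{12}$ transformation that only the color anomaly breaks, so QCD chooses between them.

The quark vacuum energy is proportional to $-{\rm Re\,Tr}(MX)$, minimized over $X\in SU(6)$, where $M=M_u\oplus M_d$ [1]. It reaches its lower bound $-\sum m_q$ only when $MX$ is positive, which requires $\det M>0$. *The ground state therefore has $\bar\theta=0$.*

Now diagonalize $R_fR_f^T$ with real orthogonal matrices $O_f$. The masses and the $O_f$ can be chosen freely. Up to rephasing, the CKM matrix is

$$
V=O_u^T\,{\rm diag}(1,1,i)\,O_d. \tag{17}
$$

*Every unitary $3\times3$ matrix has this form.* The proof is a variant of the Fritzsch–Xing parametrization [13].

Rephase the rows of a given $V$ so that its $s$ column is a real vector $o_2$. Rephase its $d$ column $v$ so that $v^Tv$ is real. Then ${\rm Re}\,v$ and ${\rm Im}\,v$ are orthogonal to each other and to $o_2$. Hence, for a real orthonormal basis $o_1,o_2,o_3$,

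$$
V_{\cdot d}=\cos\vartheta\,o_1+i\sin\vartheta\,o_3,\qquad V_{\cdot s}=o_2,\qquad
V_{\cdot b}=-\sin\vartheta\,o_1+i\cos\vartheta\,o_3. \tag{18}
$$

The last column is fixed, up to its phase, by unitarity. This is (17), with $O_u^T=(o_1,o_2,o_3)$ and $O_d$ a rotation through $\vartheta$ in the 1–3 plane.

Computing the Jarlskog invariant $J$ from the first two columns gives

$$
\sin2\vartheta=\frac{2|J|}{|V_{us}V_{cs}V_{ts}|}. \tag{19}
$$

Both roots, $\vartheta$ and $\pi/2-\vartheta$, occur, according to the sign chosen for $v^Tv$. The same construction works for any other column, and for $V^\dagger$.

This is the phase mapping conjectured in Ref. [1]. It is enforced by $G$ and requires no relation among the couplings beyond the inequalities (9).

## 6. Corrections to $\bar\theta$

### 6.1 Technicolor, ETC and Electroweak Corrections

Use $Z_{12}$ to set $n=0$, so that the QCD angle $\theta$ is $0$ or $\pi$. Let $g=(\Gamma_2,1,1)\in\mathcal F$ act on the technifermions alone, and define

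$$
CP'=g\cdot CP. \tag{20}
$$

The element $g$ has $\alpha=\beta=\gamma=1$ and $\delta=-1$, so it is not in $\mathcal F_0$. By Section 3, however, $CP'$ is a symmetry of $\mathcal H'_{TT}$, $\mathcal H'_{\rm rest}$ and all the gauge interactions. It also leaves (13) invariant, since $g$ undoes the sign change of $i\Gamma_1$.

Set $y^u=y^d=0$ for the moment. The exact effective potential for $W$ then has the symmetries $\mathcal F$, $Z_{12}$ and CP. The Appendix shows that its minimum preserves $CP'$ and electric charge, provided the corrections to $E_{TT}$ and to its first two derivatives are small. This proviso is just the validity of chiral perturbation theory about (13).

Under $CP'$, the operators $\mathcal O_\alpha,\mathcal O_\beta,\mathcal O_\gamma$ and $-i\mathcal O_\delta$ go into their adjoints. Their exact expectation values are therefore real. Rewrite (6) in terms of these four operators, each divided by its expectation value. The couplings become mass matrices

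$$
Y_u=\text{real},\qquad Y_d={\rm diag}(i,i,1)\times\text{real}. \tag{21}
$$

If the $Y_f$ are regarded as complex sources, $CP'$ maps the theory with $(Y_f,\theta)$ to the theory with $(Y_f^*,-\theta)$.

Consider the corrected mass matrix $M_f$ at first order in the $Y$'s. Conservation of $u_R$ and $d_R$ number makes it a complex-linear function of $Y_f$ alone. By $CP'$ the coefficients are real. Evenness in $q_{L3}$ prevents mixing of the third row with the other two. So $M_f$ keeps the form (21). The kinetic matrices are positive and add no phase to the determinant, and $CP'$ forbids a shift of $\theta$ at zeroth order in the $Y$'s.

*At leading order in the quark masses, $\bar\theta=0$ to all orders in technicolor, in the electroweak and color couplings, and in every other four-fermion interaction allowed by $G$.*

In particular, the electroweak effect estimated in Ref. [5] has coefficient zero. A real top condensate, as assumed in Ref. [1], is also $CP'$-invariant. As a perturbation acting through $Y_u$, it cannot move the phases.

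### 6.2 Quark Loops

Higher orders in the $Y$'s do break $CP'$. In this subsection $\mathcal H'_{\rm rest}$ is either absent, or has no flavor structure beyond that of the $Y$'s. The scalar theory of Section 4.2 is of the second kind.

Integrate out the technihadrons, including the massive technipions. The effective quark mass matrices and QCD angle are formal power series in $Y_f$ and $Y_f^\dagger$. They include the shift of the vacuum, since the minimum is nondegenerate. They are covariant under

$$
Y_f\to L\,Y_f\,S_f^\dagger,\qquad L\in U(2)\times U(1),\quad S_f\in U(3),
$$

where $U(1)$ acts on $q_{L3}$.

Polynomial invariants of the $S_f$ are functions of $H_f=Y_fY_f^\dagger$, and covariants of the same type as $Y_f$ are such functions times $Y_f$ [14]. Thus

$$
M_f=Z_f(H_u,H_d)\,Y_f,\quad Z_f(0)=1,\qquad \theta_{\rm eff}=\theta+t(H_u,H_d),
$$

and the correction to $\bar\theta$ is

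$$
\Delta\bar\theta=t+{\rm Im\,Tr}\log Z_u+{\rm Im\,Tr}\log Z_d. \tag{22}
$$

This is a power series in $H_u$ and $H_d$, with no inverse powers of light quark masses. It is invariant under $L$, and $CP'$ makes it odd under $H_f\to H_f^*$.

Let $h_f=((H_f)_{13},(H_f)_{23})^T$. By (21), $h_d$ is imaginary and all other independent entries of $H_u$ and $H_d$ are real. Complex conjugation therefore reverses $h_d$ alone, so $\Delta\bar\theta$ is odd in $h_d$. The transformation $L={\rm diag}(1,1,-1)$ reverses both $h_u$ and $h_d$, so $\Delta\bar\theta$ is odd in $h_u$ as well.

*Every term in $\Delta\bar\theta$ contains both $h_u$ and $h_d$, and the series begins with*

$$
\Delta\bar\theta=c\,\mathcal I+\cdots,\qquad \mathcal I={\rm Im}\,h_u^\dagger h_d={\rm Im}\,(H_uH_d)_{33}. \tag{23}
$$

No term is built from the up-type masses alone, so top loops by themselves generate no $\bar\theta$ at any order. Below the matching scale there remains the usual, negligible, CKM contribution [15].

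### 6.3 Examples and Estimates

The coefficient $c$ depends on strong dynamics, and I can only estimate it by dimensional analysis [16]. Take $F_T=246\ {\rm GeV}/\sqrt6\simeq100$ GeV and $\Lambda=4\pi F_T\simeq1.26$ TeV.

Direct corrections give $c\sim\Lambda^{-4}$. Quark loops also tilt the potential by about $(F_T^2/\Lambda^2)\,\mathcal I$, against a curvature $F_T^2M_\pi^2$. This gives the larger value

$$
c\sim(\Lambda^2M_\pi^2)^{-1}\simeq(1.4\times10^{11}\ {\rm GeV}^4)^{-1}\qquad\text{for }M_\pi=300\ {\rm GeV}.
$$

I use the masses $m_t=150$, $m_b=2.4$, $m_c=0.53$ and $m_s=0.047$ GeV, renormalized at 1 TeV [17]. The CKM data [18] are $J=3.12\times10^{-5}$, $|V_{us}|=0.225$, $|V_{cs}|=0.973$, $|V_{ub}|=0.00373$, $|V_{td}|=0.00858$ and $|V_{ts}|=0.0411$. Both models below reproduce these exactly.

*Model 1.* Take (18) with the small root of (19), $\vartheta=3.5\times10^{-3}$. Then $q_{L3}$ is almost the $b$ doublet, and

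$$
h_d=i(m_b^2-m_d^2)\sin\vartheta\cos\vartheta\,(1,0)^T.
$$

The top dominates $(H_u)_{13}$, giving $|(H_u)_{13}|\lesssim m_t^2|V_{td}|$. Hence

$$
|\mathcal I|\lesssim m_t^2m_b^2\,\vartheta\,|V_{td}|\simeq4\ {\rm GeV}^4,\qquad|\Delta\bar\theta|\sim3\times10^{-11}.
$$

By (6), the flavor-changing couplings of neutral technipions are proportional to the projector on $q_{L3}$. That doublet has no $s$ component here. Technipion exchange therefore gives no tree-level $K^0$–$\bar K^0$ or $B_s$–$\bar B_s$ mixing in this model.

*Model 2.* Apply the construction to $V^\dagger$, with its $t$ column real. This makes $O_u$ block-diagonal, the pattern favored in Ref. [1]. Now $\sin2\vartheta=2|J|/|V_{td}V_{ts}V_{tb}|=0.177$. Choose the root near $\pi/2$, so that $q_{L3}$ is mostly the $u$ doublet.

Its components along $q=d,s,b$ are at most $|V_{uq}|/\sin\vartheta$. Thus

$$
|h_u|\simeq\tfrac12m_c^2\sin2\vartheta\simeq0.025\ {\rm GeV}^2,\qquad
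|h_d|\le\sum_qm_q^2\frac{|V_{uq}|}{\sin\vartheta}\simeq0.022\ {\rm GeV}^2,
$$

and $|\Delta\bar\theta|\lesssim4\times10^{-15}$. Technipions do contribute to kaon mixing in this model, and I have not shown that this contribution is acceptable.

Two other effects depend on the physics at the ETC scale $M$.

First, $CP'$ is accidental. Operators with six or more technifermions, such as $(\mathcal O_\alpha^\dagger\mathcal O_\beta)(\mathcal O_\delta^\dagger\mathcal O_\gamma)$, can respect $G$ and violate it. A six-fermion operator conserving left- and right-handed number needs a derivative to be a Lorentz scalar. Power counting then gives these operators a relative size of at most about $(\Lambda/M)^4$, even in walking technicolor. This is below $10^{-10}$ if they arise at $M\gtrsim400$ TeV. For comparison, Ref. [1] needs $1000$ TeV for the light generations.

Second, independent flavor structure in $\mathcal H'_{\rm rest}$ adds terms to (22). These vanish at leading order in the quark masses, by Section 6.1, and they carry a factor $(\Lambda/M)^2$. Their size is model dependent, and I have not bounded it.

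## 7. Summary and Conclusions

The rational-phase solution of the strong CP problem can be realized. With six technidoublets and the symmetry (5), an open set of ETC couplings gives a global vacuum that breaks CP spontaneously, has no axion and has $\bar\theta=0$. Any quark masses and any CKM matrix are allowed.

The higher-order ETC and electroweak corrections that were thought to threaten the mechanism leave the phases exactly unchanged. For the minimal flavor structure of Section 6.2, quark loops first contribute through ${\rm Im}(H_uH_d)_{33}$, and the estimates of this term lie below the experimental limit.

Like the original proposal, the construction is stated in terms of four-fermion interactions. I have given a completion by scalar exchange, but no ETC gauge group. The top mass is simply an entry of $y^u$, so the topcolor bounds of Ref. [1] are not revisited. I have not addressed the observed Higgs boson, precision electroweak constraints, or the domain walls of spontaneous CP violation.

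## Appendix. Technipion Masses and Stability of the Vacuum

By (8) and (9), $E_{TT}$ is a constant plus a positive-definite form in the components of $W$ transverse to the linear space (10). At a minimum $W_0$, its Hessian is therefore non-negative. It vanishes only on tangent vectors to $SU(12)$ that lie in that space.

Such a vector obeys the linearized unitarity conditions. Those involving only $\xi$ and $\eta$ say that their variation is an infinitesimal $U(2)$ rotation. Subtract this rotation, so that $\xi$ and $\eta$ are fixed.

For $p_\alpha=\zeta_\alpha\xi$, the conditions (11), (12) and $|p_\alpha|^2=1-r_\alpha^2$ give

$$
\eta^\dagger dp_\alpha=0,\qquad{\rm Im}\,\xi^\dagger dp_\alpha=0,\qquad\zeta_\alpha\,{\rm Re}\,\xi^\dagger dp_\alpha=0.
$$

Since $\zeta_\alpha\ne0$, we have $dp_\alpha=0$. The same argument applies to $p_\beta$ and $p_\gamma$, and to $p_\delta$ with real and imaginary parts exchanged. The $U(1)$ part of the rotation changes $\det W$ and is excluded. The null space thus consists of the three gauge directions, and the other $143-3=140$ modes are massive.

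Now let $\mathcal N$ be a small geodesic ball at $W_0$, normal to its gauge orbit in the invariant metric of $SU(12)$. On $\mathcal N$, $E_{TT}$ has positive-definite Hessian. Outside the gauge transforms of the 96 such balls, it exceeds its minimum by a fixed amount.

Let $\mathcal V$ be any potential with the symmetries $SU(2)\times U(1)$, $\mathcal F$, $Z_{12}$ and CP that is sufficiently close to $E_{TT}$, together with its first two derivatives. Then $\mathcal V$ is strictly convex on $\mathcal N$ and has a unique minimum $W_*$ in its interior. All its global minima are symmetry images of $W_*$.

A symmetry that fixes $W_0$ is an isometry preserving the gauge orbit, so it maps $\mathcal N$ to itself. By uniqueness it also fixes $W_*$. Hence $CP'$ and electric charge are unbroken at $W_*$. By continuity, the 140 masses and the four condensates $\langle\mathcal O\rangle$ remain nonzero.
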